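# Hodge index inequality for sums of nef line bundles

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be an integral projective variety of dimension $d\ge 1$ over $\mathbb Q$; this includes varieties over any number field. Let $\bar L$ be a nef adelic $\mathbb Q$-line bundle on $X$ whose underlying bundle $L$ is big. The normalized height of $X$ with respect to $\bar L$ is
$$h(\bar L)=\frac{\bar L^{d+1}}{(d+1)\,L^d}.$$
When $d=1$, the Hodge index theorem of Faltings [Fa] and Hriljac [Hr], applied to $\bar L_1/\deg L_1-\bar L_2/\deg L_2$, says exactly that
$$h(\bar L_1+\bar L_2)\ge h(\bar L_1)+h(\bar L_2).$$
H. Chen [Ch1] proposed to extend the theorem to higher dimension in this form. For $d\ge2$ a constant must be lost, which leaves the following question.

**Problem.** *For $d\ge1$ and $m\ge2$, how large is the best constant $c(d,m)$ such that*
$$h(\bar L_1+\dots+\bar L_m)\ \ge\ c(d,m)\,\bigl(h(\bar L_1)+\dots+h(\bar L_m)\bigr)$$
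*for all $X$ of dimension $d$ and all nef $\bar L_1,\dots,\bar L_m$ with $L_i$ big?*

S. Zhang's theorem on successive minima [Zh2] places the essential minimum of $\bar L$ between $h(\bar L)$ and $(d+1)h(\bar L)$. The essential minimum is superadditive, so $c(d,m)\ge 1/(d+1)$. Chen [Ch1], [Ch2] obtained coefficients that depend on the $L_i$. That of [Ch2] is the reciprocal of $d+1-d\sum_i (L_i^d/L^d)^{1/d}$, where $L=\sum L_i$. For $d\ge 2$ its infimum is again $1/(d+1)$.

The toric case belongs to convex geometry. Dembo, Cover and Thomas [DCT] conjectured that volume divided by surface area is superadditive under Minkowski addition, and V. Milman asked the same for quotients of consecutive intrinsic volumes. Fradelizi, Giannopoulos and Meyer [FGM] showed that this fails from dimension three on. To our knowledge, the asymptotic behaviour of the best constant has not been determined in either setting. We prove the following.

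**Theorem A.**

1. *For all $d\geq 1$ and $m\geq 2$,*
$$c(d,m)\ \ge\ \max\Bigl\{\frac{m}{(m-1)(d+1)},\ \frac1d\Bigr\}.$$
2. *For fixed $m$ and $d\to\infty$,*
$$c(d,m)=\frac{m}{(m-1)\,d}+O(d^{-3/2}).$$
*Moreover, $d\cdot\inf_m c(d,m)\to 1$.*
3. *$c(1,m)=1$ and $c(2,2)=3/4$.*

For $m=2$ the exponent $3/2$ cannot be improved (Theorem 3.1). The same estimates hold for convex bodies (Corollary 3.3). We do not obtain the exact value of $c(d,m)$ outside the cases in (3).

The lower bounds in Theorem A all come from one inequality. Let $t(n,m)$ be the Turán number, that is, the maximum of $\sum_{i<j}k_ik_j$ over non-negative integers with $k_1+\dots+k_m=n$.

**Theorem B.** *Let $\bar L_1,\dots,\bar L_m$ $(m\ge2)$ be nef adelic $\mathbb Q$-line bundles on $X$ with every $L_i$ big. Then*
$$h(\bar L_1+\dots+\bar L_m)\ \ge\ \frac{d+1}{2\,t(d+1,m)}\ \sum_{i=1}^m h(\bar L_i).$$

## 1. Proof of Theorem B

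As in [YZ], a nef adelic line bundle is a uniform limit of bundles induced by nef Hermitian $\mathbb Q$-line bundles on projective models over $\mathbb Z$. Products of barred letters are arithmetic intersection numbers. Products of unbarred letters are degrees on the generic fiber over $\mathbb Q$.

We use two known results. The first is the arithmetic Hodge index theorem, due to Moriwaki [Mo1] for a single ample polarization and to Yuan and Zhang [YZ] in the form below.

**(HI)** *Let $X$ be normal and let $\bar H_1,\dots,\bar H_{d-1}$ be nef with every $H_i$ big. If $\bar D$ is a difference of nef bundles and $D\,H_1\cdots H_{d-1}=0$, then $\bar D^2\bar H_1\cdots\bar H_{d-1}\le0$.*

**(HS)** *Let $\bar A,\bar N_1,\dots,\bar N_d$ be nef with $A$ ample. Then $\bar A\,\bar N_1\cdots\bar N_d\ \ge\ h(\bar A)\,N_1\cdots N_d$.*

The second follows from the arithmetic Hilbert–Samuel theorem ([Zh1], [Zh2], [Yu]). Indeed, if $\tau<h(\bar A)$, some multiple $p\bar A$ has a non-zero section of norm at most $1$ at the finite places and at most $e^{-p\tau}$ at infinity. One then intersects its divisor with the $\bar N_i$.

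We obtain Theorem B by estimating each term in the expansion of $(\sum\bar L_i)^{d+1}$. Put $n=d+1$. For a multi-index $k=(k_1,\dots,k_m)$, write $\bar L^k=\prod\bar L_i^{k_i}$ if $|k|=n$, and $L^k=\prod L_i^{k_i}$ if $|k|=d$. Let $e_1,\dots,e_m$ be the unit multi-indices.

**Theorem 1.1.** *Let $\bar L_1,\dots,\bar L_m$ be as in Theorem B. If $|k|=n$ and at least two of the $k_i$ are non-zero, then*
$$2\Bigl(\sum_{i<j}k_ik_j\Bigr)\,\bar L^k\ \ge\ n\sum_{i:\,k_i>0}k_i\,h(\bar L_i)\,L^{k-e_i}.$$

*Proof.* Two lemmas are needed. Call a Hermitian line bundle *arithmetically ample* if it is relatively ample, its curvature is a Kähler form, and every horizontal subvariety has positive height.

**Lemma 1.1.1.** *Let $\mathcal X$ be a projective arithmetic variety with smooth generic fiber of dimension $d$. Let $\bar L$ be a Hermitian line bundle that stays arithmetically ample when its norm is multiplied by $e^{\delta}$, for some $\delta>0$. Then there is a constant $C$ with the following property. For all large $p$, there are sections $s_0,\dots,s_N\in H^0(\mathcal X,pL)$ generating $pL$ on $\mathcal X$ such that $N\le p^C$ and*
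$$p^{-C}\le\max_j\|s_j(x)\|\le1\qquad(x\in\mathcal X(\mathbb C)).$$

*Proof.* Let $R=O(p^d)$ be the rank of $H^0(\mathcal X,pL)$. By Zhang's theorem on arithmetic ampleness [Zh1], for large $p$ this lattice has a basis whose sup norms are at most $e^{-\delta p}$. The basis generates $pL$, since $L$ is relatively ample.

Let $v_1,\dots,v_R$ be an $L^2$-orthonormal basis of $H^0(\mathcal X,pL)\otimes\mathbb R$. It is also an orthonormal basis of the space of complex sections. By the asymptotics of the Bergman kernel ([Ti], [Bo]), there is a constant $C_1$ such that, for large $p$,
$$C_1^{-1}p^d\le\sum_j\|v_j(x)\|^2\le C_1p^d .$$
Hence the sections $v_j'=v_j/(2\sqrt{C_1p^d})$ satisfy
$$\frac1{2C_1\sqrt R}\le\max_j\|v'_j(x)\|\le\frac12 .$$
Round the coordinates of each $v'_j$ in the small basis to integers. This moves $v_j'$ by at most $Re^{-\delta p}$ in sup norm. The rounded sections, together with the small basis, have the required properties. $\square$

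The next lemma interpolates between (HS), which is the case $b=d$, and the trivial case $b=0$. Its geometric counterpart is an instance of the reverse Khovanskii–Teissier inequality [LX]. We cut $X$ by generic members of a linear system and polarize the parameter space by a bundle of height zero, as in [Mo2].

**Lemma 1.1.2.** *Let $0\le b\le d$, and let $\bar L,\bar M_1,\dots,\bar M_b$ be nef on $X$. Then*
$$(b+1)\,(\bar L^{d+1-b}\bar M_1\cdots\bar M_b)\,(L^d)\ \ge\ (\bar L^{d+1})\,(L^{d-b}M_1\cdots M_b).$$

*Proof.* Both sides are continuous under uniform limits and invariant under birational pull-back. So we may assume that all the bundles are nef Hermitian $\mathbb Q$-line bundles on one model $\mathcal X$ with smooth generic fiber. We may also add to $\bar L$ a small multiple of an arithmetically ample bundle, shrink its norm slightly, and clear denominators. Thus we may assume that Lemma 1.1.1 applies to $\bar L$. Take $p$ and $s_0,\dots,s_N$ as in that lemma, and put $q=d-b$.

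Let $c_0,\dots,c_N$ be the coordinates of $\mathbb P^N_{\mathbb Z}$, and let $\bar H$ be $\mathcal O(1)$ with the metric given by $\max_j|c_j|$. This bundle is nef, $\bar H^{N+1}=0$, and $c_1(\bar H)^N$ is the Haar probability measure of the compact torus.

Put $\mathcal X_0=\mathcal X$. For $1\le i\le q$, let $\mathcal X_i\subset\mathcal X_{i-1}\times\mathbb P^N$ be the divisor of the section $\sum_jc_js_j$ of $pL+H$. Since the $s_j$ generate $pL$ on $\mathcal X$, the scheme $\mathcal X_i$ is a $\mathbb P^{N-1}$-bundle over $\mathcal X_{i-1}$. In particular it is integral and flat over $\mathbb Z$. Write $X_i$ for its generic fiber, and $\bar H_i$ for the pull-back of $\bar H$ from the $i$-th copy of $\mathbb P^N$. By the projection formula, every arithmetic intersection number containing $\bar H_i^{N+1}$ vanishes.

Let $\bar E$ be a product of $\dim X_{i-1}$ bundles chosen among $\bar L$, the $\bar M_j$ and $\bar H_1,\dots,\bar H_{i-1}$. The formula for intersecting with the divisor of a section holds for continuous semipositive metrics [CT]. It gives
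$$(\bar E\,\bar H_i^N)_{\mathcal X_i}=p\,(\bar E\,\bar L)_{\mathcal X_{i-1}}+\int_{X_{i-1}(\mathbb C)}\rho\;c_1(\bar E),\tag{1.1}$$
where $c_1(\bar E)$ is the product of the curvature currents and
$$\rho(x)=\int_{|c_j|=1}\log\Bigl\|\sum_jc_js_j(x)\Bigr\|\,dc .$$
By Jensen's formula and the triangle inequality,
$$0\le\rho(x)-\log\max_j\|s_j(x)\|\le\log(N+1).$$
Hence $\rho=O(\log p)$ uniformly in $x$.

Put $\bar\Pi=\bar H_1^N\cdots\bar H_q^N$, and let $\bar D_0,\dots,\bar D_b$ be chosen among $\bar L$ and the $\bar M_j$. Applying (1.1), and its geometric analogue, $q$ times yields
$$\begin{aligned}
(\bar D_0\cdots\bar D_b\,\bar\Pi)_{\mathcal X_q}&=p^q\,\bar D_0\cdots\bar D_b\,\bar L^q+O(p^{q-1}\log p),\\
(D_1\cdots D_b\,\Pi)_{X_q}&=p^q\,D_1\cdots D_b\,L^q .
\end{aligned}\tag{1.2}$$

The variety $X_q$ has dimension $\nu=b+qN$. For an integer $s>0$, the bundle $\bar A_s=\bar L+s(\bar H_1+\dots+\bar H_q)$ is nef on it, and $A_s$ is ample. As polynomials in $s$, the numbers $\bar A_s^{\nu+1}$ and $A_s^\nu$ have degree at most $qN$. Their coefficients of $s^{qN}$ are
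$$\frac{(\nu+1)!}{(b+1)!\,N!^q}\,\bar L^{b+1}\bar\Pi\qquad\text{and}\qquad\frac{\nu!}{b!\,N!^q}\,L^b\Pi .$$
Therefore
$$\lim_{s\to\infty}h(\bar A_s)=\frac{\bar L^{b+1}\bar\Pi}{(b+1)\,L^b\Pi}.$$
Now apply (HS) on $X_q$ to $\bar A_s$ and the $\nu$ factors of $\bar M_1\cdots\bar M_b\bar\Pi$. The left side equals $\bar L\bar M_1\cdots\bar M_b\bar\Pi$ for every $s$. Letting $s\to\infty$ with $p$ fixed, we get
$$(b+1)\,(\bar L\bar M_1\cdots\bar M_b\bar\Pi)\,(L^b\Pi)\ \ge\ (\bar L^{b+1}\bar\Pi)\,(M_1\cdots M_b\Pi).$$
Substitute (1.2), divide by $p^{2q}$, and let $p\to\infty$. $\square$

We return to Theorem 1.1. We may replace $X$ by its normalization. All mixed degrees of the $L_i$ are positive rational numbers, because the $L_i$ are nef and big.

Fix $i\ne j$ with $k_i,k_j>0$, and put
$$\alpha=L^{k-e_j},\qquad\beta=L^{k-e_i},\qquad\bar D=\frac{\bar L_i}{\alpha}-\frac{\bar L_j}{\beta}.$$
Then $D$ has degree zero against the product of the $d-1$ bundles indexed by $k-e_i-e_j$. So (HI) gives
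$$\frac{2\,\bar L^k}{\alpha\beta}\ \ge\ \frac{\bar L^{k+e_i-e_j}}{\alpha^2}+\frac{\bar L^{k+e_j-e_i}}{\beta^2}.$$
The monomial $\bar L^{k+e_i-e_j}$ has $b=n-k_i-1$ factors with index other than $i$. Lemma 1.1.2 therefore shows that
$$(n-k_i)\,\bar L^{k+e_i-e_j}\ \ge\ n\,h(\bar L_i)\,\alpha,$$
and likewise with $i$ and $j$ exchanged. It follows that
$$2\,\bar L^k\ \ge\ \frac{n\,h(\bar L_i)\,L^{k-e_i}}{n-k_i}+\frac{n\,h(\bar L_j)\,L^{k-e_j}}{n-k_j}.$$
Multiply by $k_ik_j$ and sum over all such pairs $i<j$. Since $\sum_{j\ne i}k_j=n-k_i$, the denominators cancel, and the theorem follows. $\square$

*Proof of Theorem B.* Put $t=t(n,m)$. We claim that, for every $k$ with $|k|=n$,
$$2t\,\bar L^k\ \ge\ n\sum_{i:\,k_i>0}k_i\,h(\bar L_i)\,L^{k-e_i}.\tag{1.3}$$
Note that $\bar L^k\ge0$. If two entries of $k$ are non-zero, (1.3) thus follows from Theorem 1.1. If $k=ne_i$, the right side is $n\bar L^k$, and $2t\ge2(n-1)\ge n$.

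Multiply (1.3) by the multinomial coefficient $\binom nk$ and sum over $k$.Since $k_i\binom nk=n\binom{d}{k-e_i}$, we obtain
$$2t\,\Bigl(\sum_i\bar L_i\Bigr)^{n}\ \ge\ n^2\,\Bigl(\sum_iL_i\Bigr)^d\ \sum_ih(\bar L_i).$$
This is the assertion. $\square$

## 2. Proof of Theorem A

The upper bounds come from toric varieties. We recall the dictionary of [BPS] and [BMPS].

Let $\Delta\subset\mathbb R^d$ be a $d$-dimensional rational polytope, and let $f\ge0$ be a continuous concave function on $\Delta$. Let $X$ be a projective toric variety over $\mathbb Q$ whose fan refines the normal fan of $\Delta$. Then $X$ carries a nef adelic $\mathbb Q$-line bundle $\bar L$ with polytope $\Delta$, canonical metrics at the finite places, and roof function $f$ at infinity. It satisfies
$$L^d=d!\operatorname{vol}(\Delta),\qquad\bar L^{d+1}=(d+1)!\int_\Delta f .$$
Thus, if $B=\{(x,y):x\in\Delta,\ 0\le y\le f(x)\}$, then
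$$h(\bar L)=\frac{\operatorname{vol}_{d+1}(B)}{\operatorname{vol}_d(\Delta)}.$$
Adding such bundles on a common toric variety corresponds to taking Minkowski sums of the polytopes $\Delta$ and of the bodies $B$.

We use thin simplices which have a block of coordinates in common.

**Proposition 2.1.** *If $d=mu+w$ with integers $u\ge1$ and $w\ge0$, then*
$$c(d,m)\ \le\ \frac{(d+1)(w+m)}{m\,(w+1)\,(u+1)\,\bigl((m-1)u+1\bigr)}.$$

*Proof.* Split $\{1,\dots,d\}$ into sets $U_1,\dots,U_m$ of size $u$ and a set $W$ of size $w$. Put $S_i=U_i\cup W$, let $T_i$ be its complement, and write $x_S=\sum_{j\in S}x_j$. For rational $\varepsilon>0$, define
$$\Delta_i=\{x\in\mathbb R_{\ge0}^d:\ x_{S_i}+\varepsilon^{-1}x_{T_i}\le1\},\qquad f_i(x)=1-x_{S_i}.$$
Let $\bar L_i$ and $B_i$ be the corresponding bundles and bodies.

The affine function $f_i$ equals $1$ at $(m-1)u+1$ vertices of the simplex $\Delta_i$ and vanishes at the others. Hence, for every $\varepsilon$,
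$$h(\bar L_i)=\frac{(m-1)u+1}{d+1}.\tag{2.1}$$

As $\varepsilon\to0$, the body $B_i$ converges in the Hausdorff metric to the simplex
$$\{(x,y)\in\mathbb R_{\ge0}^{d+1}:\ x_{T_i}=0,\ x_{S_i}+y\le1\}.$$
Put $\sigma_i=1-x_{U_i}$ and $\sigma=\sum_i\sigma_i$. The Minkowski sum of these $m$ simplices is
$$\{(x,y)\in\mathbb R_{\ge0}^{d+1}:\ \sigma_1,\dots,\sigma_m\ge0,\ \ x_W+y\le\sigma\}.$$
Its projection to $\mathbb R^d$ has positive volume. By continuity of the volume,
$$\lim_{\varepsilon\to0}h\Bigl(\sum_i\bar L_i\Bigr)=\frac{I_{w+1}}{(w+1)\,I_w},\qquad I_j=\int_{[0,1]^m}\sigma^jP\,d\sigma_1\cdots d\sigma_m,\tag{2.2}$$
where $P=\prod_i(1-\sigma_i)^{u-1}$.

The function $\sigma_i(1-\sigma_i)\sigma^wP$ vanishes for $\sigma_i=0$ and for $\sigma_i=1$. Integrating its derivative with respect to $\sigma_i$ and summing over $i$, we get
$$0=mI_w-(u+1)I_{w+1}+w\int_{[0,1]^m}\sigma^{w-1}P\sum_i\sigma_i(1-\sigma_i).$$
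The last term is at most $wI_w$. Hence $I_{w+1}/I_w\le(w+m)/(u+1)$. Together with (2.1) and (2.2), this proves the proposition. $\square$

We can now prove the three assertions of Theorem A.

(1) If $|k|=n$, then $2\sum_{i<j}k_ik_j=n^2-\sum k_i^2$, and $\sum k_i^2\ge\max\{n^2/m,\ n\}$. Therefore
$$2\,t(n,m)\le\min\{(1-1/m)\,n^2,\ n(n-1)\},$$
and Theorem B gives the claim.

(2) In Proposition 2.1 take $u=\lfloor(d-\sqrt d)/m\rfloor$, so that $\sqrt d\le w<\sqrt d+m$. For fixed $m$,
$$u=\frac dm\bigl(1+O(d^{-1/2})\bigr),\qquad\frac{w+m}{w+1}=1+O(d^{-1/2}).$$
This gives
$$c(d,m)\le\frac{m}{(m-1)d}\bigl(1+O(d^{-1/2})\bigr),$$
and (1) gives the opposite estimate.

By (1), $d\inf_mc(d,m)\ge1$. Its upper limit is at most $m/(m-1)$ for every $m$. So it tends to $1$.

(3) Since $t(2,m)=1$, Theorem B gives $c(1,m)\ge1$, with equality when all the $\bar L_i$ coincide. Since $t(3,2)=2$, it gives $c(2,2)\ge3/4$. Proposition 2.1 with $m=2$, $u=1$ and $w=0$ gives $c(2,2)\le3/4$. $\square$

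## 3. Variants of Theorem B

For two summands and large $d$, Theorem B can be improved in the second order. The following result, combined with Theorem A, shows that $c(d,2)-2/d$ lies between two positive multiples of $d^{-3/2}$ for all large $d$.

**Theorem 3.1.** *For every $d\ge1$,*
$$c(d,2)\ \ge\ \frac{2(d+1)}{(d+2)^2}\Bigl(1+\frac{3}{40\sqrt d}\Bigr).$$

*Proof.* Put $n=d+1$, $h_i=h(\bar L_i)$ and $V=(L_1+L_2)^d$. Define
$$p_k=\binom dk\frac{L_1^kL_2^{d-k}}{V}\quad(0\le k\le d),\qquad q_k=\binom nk\frac{\bar L_1^k\bar L_2^{n-k}}{nV}\quad(0\le k\le n),$$
and set $p_{-1}=p_n=0$. Then $\sum p_k=1$ and $\sum q_k=h(\bar L_1+\bar L_2)$.

Let $\gamma=4n/(n+1)^2$. For $k\ge1$, Lemma 1.1.2 with $b=n-k$ gives
$$q_k\ \ge\ \frac{n\,h_1\,p_{k-1}}{k(n-k+1)}\ \ge\ \gamma\,h_1p_{k-1}.$$
By symmetry, $q_k\ge\gamma\,h_2p_k$. Using the larger of the two bounds for each $k$, we find
$$h(\bar L_1+\bar L_2)\ \ge\ \frac\gamma2\,(h_1+h_2+S),\qquad S=\sum_{k=0}^n|h_1p_{k-1}-h_2p_k|.\tag{3.1}$$

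Clearly $S\ge|h_1-h_2|$. For any $j$ with $0\le j\le d$, we also have
$$\begin{aligned}
S&\ge\sum_{k\le j}(h_2p_k-h_1p_{k-1})+\sum_{k>j}(h_1p_{k-1}-h_2p_k)\\
&\ge(h_1+h_2)\,p_j-|h_1-h_2|.
\end{aligned}$$
Hence $S\ge\frac12(h_1+h_2)\max_jp_j$.

It remains to bound $\max_jp_j$ from below. By the Khovanskii–Teissier inequalities [La, §1.6], the sequence $L_1^kL_2^{d-k}$ is log-concave. So $\lambda_k=(k+1)p_{k+1}/p_k$ is non-increasing for $0\le k\le d$. Put $\mu=\sum kp_k=\sum\lambda_kp_k$. Chebyshev's sum inequality gives
$$\sum_kk(k-1)p_k=\sum_kk\lambda_kp_k\le\mu^2 .$$
Thus the distribution $(p_k)$ has variance at most $\mu\le d$. At least $3/4$ of its mass therefore lies within $2\sqrt d$ of $\mu$, on at most $5\sqrt d$ integers. So $\max_jp_j\ge3/(20\sqrt d)$, and (3.1) gives the theorem. $\square$

In the geometric version of Theorem B, the class of a fiber may be replaced by any nef and big class.

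**Theorem 3.2.** *Let $Y$ be an integral complex projective variety of dimension $n\ge2$. Let $F,A_1,\dots,A_m$ $(m\geq 2)$ be nef and big $\mathbb Q$-Cartier divisors, and put $r(A)=A^n/(A^{n-1}F)$. Then*
$$r(A_1+\dots+A_m)\ \ge\ \frac{n}{2\,t(n,m)}\sum_ir(A_i).$$

*Proof.* By continuity we may assume that all the divisors are ample. Let $A,M_1,\dots,M_b$ be ample, with $0\le b\le n-1$. Cut $Y$ by $n-1-b$ general members of a very ample multiple of $A$. The result $Z$ is integral of dimension $b+1$.

By Siu's inequality [La, Theorem 2.2.15], $(A-\tau F)|_Z$ is big for every rational $\tau$ with $0<\tau<r(A)/(b+1)$. Intersecting with $M_1\cdots M_b$ gives
$$(b+1)\,A^{n-b}M_1\cdots M_b\ \ge\ r(A)\,A^{n-1-b}M_1\cdots M_b\,F .$$
This replaces Lemma 1.1.2.

Next let $H_1,\dots,H_{n-2}$ be ample. The Hodge index theorem on a complete intersection surface shows that $D\,F\,H_1\cdots H_{n-2}=0$ implies $D^2H_1\cdots H_{n-2}\le0$. This replaces (HI).

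The proofs of Theorem 1.1 and Theorem B now apply, with $\bar L^k$, $L^{k-e_i}$ and $n\,h(\bar L_i)$ replaced by $A^k$, $A^{k-e_i}F$ and $r(A_i)$. $\square$

Let $V_k$ denote the $k$-th intrinsic volume. For $2\le k\le N$, let $\kappa_N(k,m)$ be the largest constant such that
$$\frac{V_k(B_1+\dots+B_m)}{V_{k-1}(B_1+\dots+B_m)}\ \ge\ \kappa_N(k,m)\sum_i\frac{V_k(B_i)}{V_{k-1}(B_i)}$$
for all convex bodies $B_i\subset\mathbb R^N$ with non-empty interior. The result of [FGM] is that $\kappa_N(k,2)<1$ for $k\ge3$.

**Corollary 3.3.** *We have $\kappa_N(k,m)\ge k/(2\,t(k,m))$ and $\kappa_N(3,2)=3/4$. For fixed $m$, uniformly in $N\ge k$,*
$$\kappa_N(k,m)=\frac{m}{(m-1)\,k}+O(k^{-3/2}).$$

*Proof.* Up to a constant depending on $k$ and $N$, $V_k(B)$ is the mixed volume of $k$ copies of $B$ and $N-k$ copies of the unit ball. Approximate the $B_i$ and the ball by rational polytopes with a common normal fan. These polytopes define ample $\mathbb Q$-divisors $A_i$ and $F$ on a toric variety, whose intersection numbers are $N!$ times the mixed volumes. Apply Theorem 3.2 to the intersection of $N-k$ general members of a very ample multiple of $F$. This gives the lower bound.

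For the upper bound, take the bodies $B_i\subset\mathbb R^k$ of Proposition 2.1 with $d=k-1$, and multiply the last coordinate by $\lambda>0$. Then $V_k$ is multiplied by $\lambda$, while $V_{k-1}$ tends to the volume of the projection to $\mathbb R^{k-1}$ as $\lambda\to0$. Intrinsic volumes are continuous and do not depend on the ambient space, so these bodies may be thickened slightly in $\mathbb R^N$. Hence $\kappa_N(k,m)$ satisfies the upper bound of Proposition 2.1, and we conclude as in §2. $\square$

Thus the best constant in the inequality conjectured in [DCT] is $3/4$ in $\mathbb R^3$, and is asymptotic to $2/N$ in $\mathbb R^N$.

We close with two questions about the exact values. For $d=2$ and $m\ge3$, our results give only $1/2\le c(2,m)\le3/4$.

**Question 3.4.** Is $c(2,m)=3/4$ for every $m\ge2$?

For $m=2$ and $u=w=1$, formulas (2.1) and (2.2) give $c(3,2)\le7/12$, whereas Theorem B gives $c(3,2)\ge1/2$.

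**Question 3.5.** Is $c(3,2)=7/12$? Does $d^{3/2}\bigl(c(d,2)-2/d\bigr)$ converge as $d\to\infty$?

## References

[BMPS] J. I. Burgos Gil, A. Moriwaki, P. Philippon and M. Sombra, *Arithmetic positivity on toric varieties*, J. Algebraic Geom. 25 (2016), 201–272.

[BPS] J. I. Burgos Gil, P. Philippon and M. Sombra, *Arithmetic geometry of toric varieties. Metrics, measures and heights*, Astérisque 360 (2014).

[Bo] T. Bouche, *Convergence de la métrique de Fubini–Study d'un fibré linéaire positif*, Ann. Inst. Fourier 40 (1990), 117–130.

[CT] A. Chambert-Loir and A. Thuillier, *Mesures de Mahler et équidistribution logarithmique*, Ann. Inst. Fourier 59 (2009), 977–1014.

[Ch1] H. Chen, *Inégalité d'indice de Hodge en géométrie et arithmétique : une approche probabiliste*, J. Éc. polytech. Math. 3 (2016), 231–262.

[Ch2] H. Chen, *On isoperimetric inequality in Arakelov geometry*, preprint.

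[DCT] A. Dembo, T. M. Cover and J. A. Thomas, *Information theoretic inequalities*, IEEE Trans. Inform. Theory 37 (1991), 1501–1518.

[Fa] G. Faltings, *Calculus on arithmetic surfaces*, Ann. of Math. 119 (1984), 387–424.

[FGM] M. Fradelizi, A. Giannopoulos and M. Meyer, *Some inequalities about mixed volumes*, Israel J. Math. 135 (2003), 157–179.

[Hr] P. Hriljac, *Heights and Arakelov's intersection theory*, Amer. J. Math. 107 (1985), 23–38.

[La] R. Lazarsfeld, *Positivity in algebraic geometry I*, Springer, 2004.

[LX] B. Lehmann and J. Xiao, *Correspondences between convex geometry and complex geometry*, Épijournal Géom. Algébrique 1 (2017).

[Mo1] A. Moriwaki, *Hodge index theorem for arithmetic cycles of codimension one*, Math. Res. Lett. 3 (1996), 173–183.

[Mo2] A. Moriwaki, *Arithmetic height functions over finitely generated fields*, Invent. Math. 140 (2000), 101–142.

[Ti] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990), 99–130.

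[Yu] X. Yuan, *Big line bundles over arithmetic varieties*, Invent. Math. 173 (2008), 603–649.

[YZ] X. Yuan and S.-W. Zhang, *The arithmetic Hodge index theorem for adelic line bundles*, Math. Ann. 367 (2017), 1123–1171.

[Zh1] S. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995), 187–221.

[Zh2] S. Zhang, *Small points and adelic metrics*, J. Algebraic Geom. 4 (1995), 281–300.
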